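\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}

\begin{center}
{\bf\Large On positivity of the energy in a Yang-Mills type
formulation for massive gravity with propagating torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Yang-Mills-extended formulation of gravity in $2+1$ dimensions,
with a Fierz-Pauli torsion term and a Chern-Simons term, has so far
been tested by linearization and by counting constraints. We prove
positivity theorems for its exact, nonlinear energy. On a fixed
Minkowskian background, $E\geq|\vec P|$ for all initial data whose
contorsion and curvature obey an explicit pointwise bound, and among
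these data only the vacuum has zero energy. Without any such
restriction the energy is unbounded from below. With a dynamical metric
and an anti-de Sitter vacuum which is unitary in the bulk and on the
boundary, $E\geq|\mathcal J|/\ell$ whenever the massive fields are
pointwise small. This second result holds for every Chern-Simons-like
theory with such a vacuum and the usual secondary constraints,
including Zwei-Dreibein gravity and minimal massive gravity.
\end{abstract}

\section{Introduction}

A Yang-Mills (YM) action for the connection of space-time has a
non-compact gauge group, and its Hamiltonian is not positive. Gaitan
\cite{g} exhibited the ghosts in $2+1$ dimensions, with the metric kept
fixed, and proposed a family of YM-extended Lagrangians whose
linearization is free of them. The linear spectrum of quadratic actions
with torsion was obtained in \cite{hvh,hhp}, and the nonlinear
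constraints of their scalar sector in \cite{bc}. The strongest result
for spin 2 is due to Aoki \cite{aoki}. He showed that one quadratic
action is equivalent to Zwei-Dreibein gravity (ZDG) \cite{zdg}, so that
on a regular branch \cite{bdp,csl} it has no extra degree of freedom at
any order.

These results do not settle the original difficulty, which is the sign
of the Hamiltonian. A count of constraints says nothing about this sign.
Linear unitarity is not enough either, because the interactions carry
more derivatives than the quadratic energy once the constraints are
solved. In the four-dimensional ghost-free massive gravity of
\cite{drgt}, Volkov \cite{volkov} found negative energies among
spherical data and conjectured positivity in the sector of the vacuum.
In $2+1$ dimensions, spinorial arguments have been applied to
topologically massive gravity \cite{deser,gps,st}. The sharpest of them,
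by Sezgin and Tanii \cite{st}, bounds the energy by an integral
quadratic in the Cotton tensor, whose integrand has no definite sign.

The aim of this work is to prove that the exact energy of the massive
YM-extended theory is positive on a pointwise neighbourhood of the
vacuum. We do so for a fixed Minkowskian metric, which is the setting of
\cite{g} (Theorem 1), and for a dynamical metric with anti-de Sitter
(AdS) asymptotics (Theorem 2). We assume no symmetry, no bound on
derivatives of the canonical fields, and no bound on the size of the
excited region. To our knowledge, no such statement was available for
these models.

We follow the spinorial method of Witten and Nester \cite{wn}, with one
additional spinor for each massive mode. Such spinors are suggested by
supersymmetric massive gravity \cite{dgrs}, although supersymmetry is
not used here. The new step is to show that the secondary constraints,
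which remove the Boulware-Deser mode, also allow all these spinors to be
coupled by a connection compatible with a \emph{positive} metric. The
indefinite quadratic terms, analogous to the one left in \cite{st}, can
then be controlled by a Witten equation of their own.

The plan is the following. Section 2 fixes the action and its
constraints, and section 3 gives the spinorial identity. The fixed
background is treated in section 4 and the dynamical metric in section
5. In section 6 we construct data which satisfy the hypotheses, and data
of arbitrarily negative energy which do not. Some remarks close the
paper.

\section{The YM-extended formulation with massive terms}

We take $\eta=\mathrm{diag}(-1,1,1)$ and $\varepsilon^{012}=1$, and omit
wedge products. For Lorentz-vector valued forms we write
$x\cdot y=\eta_{ab}x^ay^b$ and
$(x\times y)^a=\varepsilon^a{}_{bc}x^by^c$. One-forms obey
\begin{equation}
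(x\times y)\times z=x\,(y\cdot z)+y\,(x\cdot z)\,. \label{triple}
\end{equation}
As in the perturbative analysis of \cite{g}, the connection is metric
compatible. Let $e$ be the dreibein, $\omega$ the dualized connection,
$\omega^\circ$ the torsionless one, and $K=\omega-\omega^\circ$ the
contorsion. Then $R=d\omega+\frac12\omega\times\omega$ and
$De=K\times e$.

The curvature tensor can be written as
$F_{abcd}=\varepsilon_{abp}\varepsilon_{cdq}r^{pq}$. Put
$I_1=r_{ab}r^{ab}$, $I_2=r_{ab}r^{ba}$, $I_3=(r^a{}_a)^2$ and
$F_{ad}=F_{ab}{}^b{}_d$. The six quadratic invariants are
\begin{gather*}
\tfrac14F_{abcd}F^{abcd}=I_1,\qquad F_{abcd}F^{acbd}=I_1+I_2,\qquad
F_{abcd}F^{cdab}=4I_2,\\
F_{ab}F^{ab}=I_1+I_3,\qquad F_{ab}F^{ba}=I_2+I_3,\qquad
(F^a{}_a)^2=4I_3 .
\end{gather*}
The family of \cite{g} is their sum with coefficients $1$,
$-(1+\alpha)$, $\frac58+\frac\alpha2+\beta$, $\alpha$,
$-(\frac12+\alpha+4\beta)$ and $\beta$. This sum equals
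$I_2-\frac12I_3$, so on metric connections the family is a single
Lagrangian. If the Schouten one-form $s$ is defined by $R=e\times s$,
the corresponding three-form is $e\cdot s\times s$.

We add massive terms and consider
\begin{equation}
S=\kappa^2\!\int\!\Big[e\cdot s\times s-m^2e\cdot K\times K
-\mu\,\mathrm{CS}(\omega)-2\sigma m^2e\cdot R(\omega^\circ)
-\frac{\lambda m^4}{3}\,e\cdot e\times e\Big], \label{action}
\end{equation}
where $m>0$ and
$\mathrm{CS}(\omega)=\omega\cdot d\omega+\frac13\omega\cdot\omega\times\omega$.
The second term gives the Fierz-Pauli mass. It differs from the
$T^2$-term of \cite{g} by a multiple of the squared trace of the
torsion. For $\mu=0$, (\ref{action}) is the model of \cite{aoki}. The
last two terms matter only when the metric is dynamical.

With an auxiliary one-form $f$ we can write $S=-2\kappa^2\int\mathcal L$,
where
\begin{equation}
\mathcal L=mf\cdot R+\frac{m^2}{2}\,e\cdot(f\times f+K\times K)
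+\frac\mu2\,\mathrm{CS}(\omega)+\sigma m^2e\cdot R(\omega^\circ)
+\frac{\lambda m^4}{6}\,e\cdot e\times e . \label{first}
\end{equation}
Variations of $f$ and $\omega$ give
\begin{equation}
R+m\,e\times f=0\,,\qquad Df+e\times(mK-\mu f)=0\,, \label{eom}
\end{equation}
and the first equation says that $f=-s/m$.

The second equation is equivalent to $D(f+me)=-(\mu/m)R$. Applying $D$
to it gives $R\times(f+me)=0$, and applying $D$ to the first gives
$D(e\times f)=0$. By (\ref{triple}) and (\ref{eom}), with
$u\equiv me-f$, these conditions read
\[
u\,(e\cdot f)=0\,,\qquad (K-\mu e)(e\cdot f)-e\,(K\cdot u)=0\,.
\]
On the regular branch, where $u$ is invertible as it is near the vacuum,
we obtain the secondary constraints
\begin{equation}
e\cdot f=0\,,\qquad K\cdot u=0\,. \label{sec}
\end{equation}
They are of the kind found for ZDG and its parity violating extension in
\cite{csl}. By \emph{initial data} we mean smooth fields on a surface
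$\Sigma\cong\RR^2$ which satisfy the pull-backs of the field equations
and of (\ref{sec}).

\section{A spinorial identity}

We identify $x^a$ with the real matrix $x=x^aJ_a$, where
\[
J_0=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
J_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Since $J_aJ_b=\frac14\eta_{ab}+\frac12\varepsilon_{ab}{}^cJ_c$, one-forms
satisfy
\begin{equation}
xy+yx=x\times y\,,\qquad xy-yx=\tfrac12\,x\cdot y\,. \label{cliff}
\end{equation}
For a real spinor $\chi\in\RR^2$ let $\bar\chi=-2\chi^TJ_0$. Then
$\overline{J_a\chi}=-\bar\chi J_a$ and
\begin{equation}
\bar\chi J_a\chi=\tfrac12|\chi|^2\,(1,\vec n)\,, \label{null}
\end{equation}
where the unit vector $\vec n$ takes every direction as $\chi$ varies.

Let $\Sigma$ be the flat or the hyperbolic plane, with orthonormal
coframe $\bar e=\bar e^1J_1+\bar e^2J_2$ and Levi-Civita connection
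$\nabla=d+\bar\omega$. Thus $\bar e\bar e=J_0\,\vol$. Let $W$ be a real
vector space of ``flavours'' with a positive scalar product $G$. We
consider fields $\Xi$ with values in $W\otimes\RR^2$, and flavours are
always contracted with $G$. Take a connection
\begin{equation}
\DD=d+\Aa\,,\qquad \Aa=\bar\omega+\nu\bar e+B\,,\qquad
\FF=d\Aa+\Aa\Aa\,. \label{conn}
\end{equation}
Here $\nu$ is a constant, symmetric, invertible operator on $W$, and $B$
is a smooth one-form with values in $\mathrm{Sym}(W)\otimes sl(2,\RR)$
which tends to zero at infinity. The symmetry in flavour gives, for any
one-form $\Psi$ with values in $W\otimes\RR^2$,
\begin{equation}
d(\bar\Xi\Psi)=\overline{\DD\Xi}\,\Psi+\bar\Xi\,\DD\Psi\,. \label{leib}
\end{equation}

Define the symmetric form $\Omega(\Psi,\Phi)=\int_\Sigma\bar\Psi\Phi$,
and write $\Omega(\Psi)=\Omega(\Psi,\Psi)$. With $\gamma^i=2J_i$, split
$\Psi$ orthogonally into $\Psi_-=\bar e\,\gamma^i\Psi_i$ and
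$\Psi_+=\Psi-\Psi_-$. We have
$\bar\Psi\Psi=-4\Psi_1^TJ_0\Psi_2\,\vol$ and
$|\Psi_-|^2=\frac12|\Psi|^2+2\Psi_1^TJ_0\Psi_2$, so
\begin{equation}
\bar\Psi\Psi=(|\Psi_+|^2-|\Psi_-|^2)\,\vol\,. \label{split}
\end{equation}
The form $\Omega$ is therefore indefinite. The next lemma shows when it
is nevertheless non-negative on closed forms. We write $\FF\geq0$ if
$\bar\Xi\FF\Xi$ is a non-negative multiple of $\vol$ for every $\Xi$ at
every point.

\begin{lemma}
Suppose that $\FF$ is bounded, that $\FF\geq0$, and that $\DD\Xi=0$ has
no non-zero solution in $L^2$. Then for every smooth $\Psi\in L^2$ with
$\DD\Psi=0$ there is a $\Xi$ in the Sobolev space $H^1$ such that
\begin{equation}
\Omega(\Psi)=\|\Psi-\DD\Xi\|^2_{L^2}+\int_\Sigma\bar\Xi\,\FF\,\Xi\ \geq0\,.
\label{witten}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} For compactly supported $\Xi$, equation
(\ref{leib}) and Stokes' theorem give
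\begin{equation}
\Omega(\DD\Xi,\Psi)=0\,,\qquad
\Omega(\DD\Xi)=-\int_\Sigma\bar\Xi\,\FF\,\Xi\,. \label{two}
\end{equation}
Both relations extend to $H^1$ by density.

Consider $\gamma^i\DD_i=\gamma^i\nabla_i+\nu+\gamma^iB_i$ as an operator
from $H^1$ to $L^2$. On a complete surface the Dirac operator
$\gamma^i\nabla_i$ is essentially skew-adjoint \cite{chernoff}. Its
domain is $H^1$, by the Lichnerowicz formula and the constancy of the
curvature. It commutes with $\nu$, whose eigenvalues are real and
non-zero, so $\gamma^i\nabla_i+\nu$ is an isomorphism. The term
$\gamma^iB_i$ is compact, by Rellich's theorem and the decay of $B$.
Hence $\gamma^i\DD_i$ is Fredholm of index zero.

If $\gamma^i\DD_i\Xi=0$, then (\ref{split}) and (\ref{two}) give
$\|\DD\Xi\|^2=-\int\bar\Xi\FF\Xi\leq0$. So $\DD\Xi=0$, and $\Xi=0$ by
hypothesis. The operator is therefore onto, and we can solve
$\gamma^i\DD_i\Xi=\gamma^i\Psi_i$. For this solution
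$(\Psi-\DD\Xi)_-=0$, and
\[
\|\Psi-\DD\Xi\|^2=\Omega(\Psi-\DD\Xi)
=\Omega(\Psi)-\int_\Sigma\bar\Xi\,\FF\,\Xi\,.\qquad\Box
\]

\section{Energy on a fixed Minkowskian background}

Let $e^a=dx^a$, so that $\omega=K$, and let $\Sigma$ be the plane $t=0$.
The linearization of (\ref{eom}) has the mass matrix
\[
M=\begin{pmatrix}0&m\\m&-\mu\end{pmatrix},
\]
and describes two helicities with masses
$m_\pm=\frac12(\sqrt{\mu^2+4m^2}\pm|\mu|)$.

In a $2+1$ decomposition of (\ref{first}), the time components $K_t$ and
$f_t$ multiply the constraints. The only other term without velocities
is $\frac12m^2\,dt\;e_t\cdot(K\times K+f\times f)$. The translation along
a constant vector $e_t$ is thus generated by $-e_t\cdot P$, where
\begin{equation}
P^a=(E,\vec P)=-2\kappa^2m^2\int_\Sigma(KK+ff)^a\,. \label{mom}
\end{equation}
This is the exact Noether energy-momentum. In particular
$E=-2\kappa^2m^2\int(K^1K^2+f^1f^2)$, whose density has no definite
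sign.

Take $W=\RR^2$ with its standard product. For a constant spinor $\chi$,
put $\Psi=(K\chi,f\chi)$. Then
\begin{equation}
2\kappa^2m^2\,\Omega(\Psi)=P^a\,\bar\chi J_a\chi
=\tfrac12|\chi|^2\,(E+\vec n\cdot\vec P)\,. \label{EP}
\end{equation}

Now we use the constraints. By (\ref{cliff}), the secondary ones say
that $ef=fe$ and $mKe+fK=meK+Kf$. They allow us to order the matrix
products in (\ref{eom}) as follows:
\begin{equation}
dK+KK+2m\,ef=0\,,\qquad df+2m\,eK+2(K-\mu e)f=0\,. \label{ordered}
\end{equation}
These equations say that $\DD\Psi=0$ for the connection
\begin{equation}
\Aa=\begin{pmatrix}K&2me\\2me&2K-2\mu e\end{pmatrix}. \label{Aflat}
\end{equation}
The essential point is that (\ref{Aflat}) is \emph{symmetric} in
flavour. It has the form (\ref{conn}) with $\nu=2M$. Eliminating $dK$
with (\ref{ordered}), we find that its curvature contains no
derivatives:
\begin{equation}
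\FF=4M^2\,ee+\begin{pmatrix}-2m\,ef&2m(Ke+2eK)\\
2m(2Ke+eK)&2KK-4m\,ef-4\mu(Ke+eK)\end{pmatrix}. \label{Fflat}
\end{equation}

To estimate it, let $|x|^2=\sum_{a=0}^2\sum_{i=1}^2(x^a_i)^2$. For single
spinors $\xi,\xi'$ we have $|x\xi|\leq|x||\xi|/\sqrt2$ and
$|e\xi|=|\xi|/\sqrt2$, while (\ref{split}) gives
$|\bar\Psi\Phi|\leq|\Psi||\Phi|$. Therefore
\[
|\bar\xi\,xy\,\xi'|\leq\tfrac12|x||y||\xi||\xi'|\,,\qquad
|\bar\xi\,ex\,\xi'|,\ |\bar\xi\,xe\,\xi'|\leq\tfrac12|x||\xi||\xi'|\,,
\]
and $\bar\xi\,ee\,\xi'=\frac12\xi^T\xi'\,\vol$. Since $M^2\geq m_-^2$,
equation (\ref{Fflat}) yields
\begin{equation}
\bar\Xi\FF\Xi\geq\Delta\,|\Xi|^2\,\vol\,,\qquad
\Delta\equiv2m_-^2-2m|f|-(3m+4|\mu|)|K|-|K|^2\,. \label{Delta}
\end{equation}

Suppose that $K$ and $f$ are square integrable and tend to zero at
infinity. Then $\FF$ is bounded, and $\Delta>0$ outside a compact set. A
parallel $\Xi$ obeys $\FF\Xi=0$, so it vanishes outside that set and
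hence everywhere. If $\FF\geq0$, Lemma 1 applies, and (\ref{EP}) is
non-negative for every $\vec n$.

If moreover $\Delta\geq\delta>0$, then (\ref{witten}) controls both
$\|\Psi-\DD\Xi\|_{L^2}$ and $\|\Xi\|_{L^2}$. The connection $\Aa$ is
bounded in terms of $m$ and $\mu$, so
$\|\DD\Xi\|_{H^{-1}}\leq\mathrm{const}\,\|\Xi\|_{L^2}$. Thus
$\Omega(\Psi)$ controls $\|\Psi\|_{H^{-1}}^2$. Summing over an
orthonormal pair of spinors $\chi$, we complete the proof of the
following result.

\begin{theorem}
Let $(K,f)$ be initial data for the action (\ref{action}) on a fixed
Minkowskian background, square integrable and tending to zero at
infinity. If the curvature (\ref{Fflat}) is non-negative, and in
particular if
\begin{equation}
2m|f|+(3m+4|\mu|)|K|+|K|^2\leq2m_-^2 \label{bound}
\end{equation}
at every point, then $E\geq|\vec P|$. If (\ref{bound}) holds with a
margin $\delta>0$, there is a constant $c_0>0$, depending only on
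$\kappa,m,\mu,\delta$, such that
\[
E\geq c_0\big(\|K\|^2_{H^{-1}}+\|f\|^2_{H^{-1}}\big)\,.
\]
In that case $E=0$ only for the vacuum.
\end{theorem}

For $\mu=0$ it is enough that $|K|\leq m/3$ and $|f|\leq m/3$, which
leaves a margin $2m^2/9$.

The argument extends to the general three-dimensional theory of
\cite{drgt} with flat reference metric. That theory is obtained by
setting $\mu=0$ and adding $\frac16\vartheta m\,f\cdot f\times f$ to
$\mathcal L$, with $f+me$ as its dreibein. The computation of section 2
then gives (\ref{sec}) with $u=me-(1-\vartheta)f$. The momentum
(\ref{mom}) is unchanged, and $\DD\Psi=0$ holds with
\[
\Aa=\begin{pmatrix}K&2me+\vartheta f\\2me+\vartheta f&(2-\vartheta)K
\end{pmatrix}.
\]
This connection is again symmetric. By the constraints, its curvature is
$4m^2ee$ plus a polynomial in $K,f$ which vanishes at $K=f=0$. So
Theorem 1 holds for every $\vartheta$, with a pointwise threshold which
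depends on $\vartheta$.

\section{Energy with a dynamical metric}

\subsection*{Chern-Simons-like theories}

It is convenient to work in the general class of \cite{hrtz,csl},
\begin{equation}
S=-2\kappa^2\int\Big[\frac12g_{rs}\,a^r\cdot da^s
+\frac16N_{rst}\,a^r\cdot a^s\times a^t\Big]. \label{csl}
\end{equation}
The one-form $a=a^rv_r$ takes values in a flavour space $V$, the metric
$g$ is non-degenerate, and $N$ is totally symmetric. The rule
$g(x*y,z)=N(x,y,z)$ defines a commutative product on $V$, in general not
associative. The operators $L_x=x*(\cdot)$ are $g$-symmetric. Local
Lorentz invariance means that the product has a unit $\one$.

In matrix notation the constraints on $\Sigma$ are
\begin{equation}
da+a*a=0\,,\qquad C\equiv\sum_{s,t}\,[L_s,L_t]\;a^s\cdot a^t=0\,,
\label{cons}
\end{equation}
where $a*a=\sum(v_s*v_t)\,a^sa^t$ and $L_s=L_{v_s}$. The integrability
condition of the field equations is $Ca=0$, and $C=0$ is the set of
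secondary constraints \cite{csl}. It holds on the ghost-free branch of
ZDG. It also holds in minimal massive gravity \cite{mmg}, where there
are three flavours and $C$ is proportional to the single secondary
constraint. We verify it for (\ref{action}) below.

An AdS vacuum of radius $\ell$ has the form
$\bar a=\bar\omega\one+\bar e\,c$, with $c$ independent of $\one$ and
$c*c=\one/\ell^2$. The vectors $p_\pm=\frac12(\one\pm\ell c)$ are
orthogonal idempotents. Let $V'$ be their $g$-orthogonal complement. We
assume
\begin{equation}
g(c*x,x)>0\ \hbox{ for all } x\neq0\,,\qquad \ell|m_i|>1\,,
\label{unit}
\end{equation}
where the $m_i$ are the eigenvalues of $L_c$ on $V'$. The first
condition makes $L_c$ diagonalizable over the reals. The $m_i$ are the
signed masses of the linearized theory. Conditions (\ref{unit}) are the
usual unitarity requirements \cite{zdg,mmg}: two positive central
charges, no ghost and no tachyon.

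Let $\Sigma$ be the slice $t=0$ of global AdS, in a static frame, and
let $\rho$ be the distance from its centre. We take data with
\begin{equation}
|a-\bar a|=O(e^{-q\rho/\ell})\,,\qquad q>1\,, \label{decay}
\end{equation}
in the norm of the background. The Brown-Henneaux fall-off corresponds
to $q=2$. The Hamiltonian of (\ref{csl}) is
$2\kappa^2\int g(a_t\cdot(da+a*a))$ plus the boundary term which makes it
differentiable \cite{csl}. So a symmetry of the vacuum with parameter
$\xi$ has the charge
\begin{equation}
H[\xi]=-2\kappa^2\lim_{\rho\to\infty}\oint g\big(\xi\cdot(a-\bar a)\big).
\label{charge}
\end{equation}

For the time translation, $\xi=\bar a_t=p_+n_+-p_-n_-$. The vectors
$n_\pm=\bar e_t/\ell\pm\bar\omega_t$ are parallel for the flat
connections $\bar\omega\pm\bar e/\ell$, and they equal $(1/\ell,0,0)$ at
the centre. The rotation has parameter $\ell(p_+n_++p_-n_-)$, up to a
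sign. With $E_\pm=H[\pm p_\pm n_\pm]$, the energy and the angular
momentum are
\begin{equation}
E=E_++E_-\,,\qquad |\mathcal J|=\ell\,|E_+-E_-|\,. \label{EJ}
\end{equation}

\subsection*{The spinor connection}

Fix one of the two signs, and write $p=p_\pm$, $p'=p_\mp$ and
$\Pi=L_p=\frac12(1\pm\ell L_c)$. Set
\[
W=\RR p\oplus V'\,,\qquad G(x,y)=\pm g(\Pi x,y)\,.
\]
We have $G(p,p)=\ell\,g(c*p,p)$. On an eigenvector $v\in V'$ we have
$G(v,v)=\frac12(\ell\pm1/m_i)\,g(c*v,v)$. By (\ref{unit}), $G$ is
positive on $W$ and $\Pi$ is invertible there.

Consider the operator
\[
U(x)=\Pi L_x+L_x\Pi-L_{p*x}\,,
\]
which has the form of a Jordan triple product. It is $g$-symmetric. From
$p*p=p$, $p*p'=0$ and $L_{p'}=1-\Pi$ we get
\begin{equation}
U(x)p=\Pi x\,,\qquad U(x)p'=0\,. \label{Up}
\end{equation}
Hence $U(x)$ maps into $W$, and $\mathcal A(x)=\Pi^{-1}U(x)$ is a
$G$-symmetric operator on $W$. Our connection is $\Aa=\mathcal A(a)$.

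By (\ref{Up}), $\Aa p=a_W$, the projection of $a$ on $W$ along $p'$.
Using (\ref{cliff}) we find
\begin{align}
\Pi\,\FF p&=\Pi\,da+\sum_{s,t}U(v_s)v_t\;a^sa^t\nonumber\\
&=\Pi(da+a*a)+\sum_{s,t}[L_s,L_t]\,p\;a^sa^t\nonumber\\
&=\Pi(da+a*a)+\tfrac14\,Cp=0\,. \label{key}
\end{align}
Thus the constraints make the connection flat along the flavour $p$. The
bilinear form $\bar\Xi\FF\Xi'$ is symmetric, so it depends only on the
$V'$-components of its arguments.

Next, $\mathcal A(\one)=1$ and $\nu\equiv\mathcal A(c)=2L_c\mp1/\ell$.
The eigenvalue of $\nu$ on $p$ is $\pm1/\ell$, and on $V'$
\begin{equation}
\nu^2-\ell^{-2}=4m_i(m_i\mp1/\ell)>0\,. \label{gap}
\end{equation}
So $\Aa$ has the form (\ref{conn}), with $B=\mathcal A(a-\bar a)$.

Write $a=\hat\omega\one+\hat e\,c+k$, where $k$ takes values in $V'$ and
collects the massive fields. By the constraints,
$\FF=\mathcal A(a)\mathcal A(a)-\mathcal A(a*a)$. The field $\hat\omega$
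cancels in this expression, leaving
\begin{equation}
\FF=(\nu^2-\ell^{-2})\,\hat e\hat e
+(\hbox{terms bilinear in }\hat e,k\hbox{ or in }k,k)\,. \label{Fads}
\end{equation}
In particular $\FF$ is bounded, and it is strictly positive on $V'$
outside a compact set.

Suppose now that $\Sigma$ is spacelike for $\hat e$. By continuity from
infinity, $\hat e\hat e$ is everywhere future directed. We may then
choose at each point a Lorentz frame with $\hat e^0=0$, and measure
$|k|$ in that frame with the metric of $\hat e$. The sign of $\FF$ does
not depend on the frame. By (\ref{gap}) and (\ref{Fads}), there is a
$\delta>0$, depending only on the couplings and the vacuum, such that
$\FF$ is strictly positive on $V'$ wherever $|k|<\delta$.

\subsection*{The bound on the charges}

We check the remaining hypothesis of Lemma 1. Let $\Xi\neq0$ be
parallel, so that it vanishes nowhere. Since $\FF\Xi=0$, we have
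$\Xi=p\,\psi$ outside a compact set. There the spinor $\psi$ is parallel
for $\bar\omega\pm\bar e/\ell+O(e^{-q\rho/\ell})$. Along radial
geodesics,
\[
\partial_\rho|\psi|^2\geq
-\big(\ell^{-1}+O(e^{-q\rho/\ell})\big)|\psi|^2 ,
\]
so $|\psi|^2\geq\mathrm{const}\;e^{-\rho/\ell}$ with a positive constant.
The length of the circles grows as $e^{\rho/\ell}$. Hence
$\Xi\notin L^2$.

Let $\chi$ be a Killing spinor, $(\nabla\pm\bar e/\ell)\chi=0$, so that
$|\chi|^2=O(e^{\rho/\ell})$. Define
\[
\Psi=\DD(p\chi)=(a-\bar a)_W\,\chi\,.
\]
It is square integrable by (\ref{decay}), and $\DD\Psi=0$ by
(\ref{key}). Integrating (\ref{leib}) with $\Xi=p\chi$ gives
\[
\Omega(\Psi)=\pm\lim_{\rho\to\infty}\oint\bar\chi\,g(p,a-\bar a)\,\chi
=\frac1{2\kappa^2}\,H[\pm p\,n(\chi)]\,,
\]
where $n(\chi)_a=-\bar\chi J_a\chi$ is future null and parallel. If
$\FF\geq0$, this charge is non-negative by Lemma 1. Choose Killing
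spinors $\chi_1,\chi_2$ which at the centre are orthogonal, with squared
norm $1/\ell$. Then $n_\pm=n(\chi_1)+n(\chi_2)$, and we conclude that
$E_\pm\geq0$.

Finally, suppose that $|k|<\delta$ everywhere and $E=0$. Then both terms
of (\ref{witten}) vanish for $\chi_1$ and for $\chi_2$. The
corresponding fields $\Xi_j$ have no $V'$-component, and
$p\chi_j-\Xi_j=p\,\psi_j$ is parallel. The $V'$-component of this last
statement is $k\psi_j=0$. The $\psi_j$ are linearly independent, because
no non-zero Killing spinor is square integrable. Being parallel, they are
independent at every point, so $k=0$. With (\ref{EJ}), we have proved the
following.

\begin{theorem}
Let a theory (\ref{csl}) have an AdS vacuum satisfying (\ref{unit}).
Consider smooth data on $\Sigma\cong\RR^2$ which satisfy (\ref{cons})
and (\ref{decay}). If $\FF\geq0$ for both signs, then
\[
E\geq|\mathcal J|/\ell\,.
\]
There is a $\delta>0$, depending only on the couplings and the vacuum,
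such that this is the case whenever $\Sigma$ is spacelike for $\hat e$
and $|k|<\delta$ at every point. For such data, $E=0$ implies $k=0$, so
that they are locally those of AdS.
\end{theorem}

No smallness is required of the massless fields $\hat e$ and
$\hat\omega$.

\subsection*{The YM-extended action}

Up to an exact form,
$e\cdot R=e\cdot R(\omega^\circ)+\frac12e\cdot K\times K$. For
$\sigma\neq1$ we can therefore replace $\omega^\circ$ by an independent
connection $\varpi$, and write (\ref{first}) as
\[
\mathcal L=m(f+me)\cdot R+\frac\mu2\mathrm{CS}(\omega)
+(\sigma-1)m^2e\cdot R(\varpi)+\frac{m^2}2e\cdot f\times f
+\frac{\lambda m^4}6e\cdot e\times e\,.
\]
This has the form (\ref{csl}). In components
$x=(x_\omega,x_\varpi,x_e,x_f)$, the unit is $(1,1,0,0)$ and the product
is determined by
\begin{equation}
x*x=\begin{pmatrix}x_\omega^2+2mx_ex_f\\[2pt]
x_\varpi^2+(x_f^2-2mx_ex_f+\lambda m^2x_e^2)/(\sigma-1)\\[2pt]
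2x_\varpi x_e\\[2pt]
2x_\omega x_f+2m(x_\omega-x_\varpi)x_e-2\mu x_ex_f\end{pmatrix}.
\label{prod}
\end{equation}

Write $a=\varpi\one+Kv_K+e\,v_e+fv_f$. By (\ref{prod}), $L_K$ is a
projection onto the span of $v_K$ and $v_f$. The vector $y=v_e+mv_f$
obeys $y*v_K=2mv_f$ and $y*v_f=mv_K-\mu v_f$, so $L_y$ preserves this
span. Both operators are $g$-symmetric, and therefore they commute. It
follows that
\[
C=2[L_e,L_f]\;e\cdot f-2[L_K,L_f]\;K\cdot u\,,
\]
which vanishes by (\ref{sec}).

The vacua are $c=(\tau,0,1,b)$, where
\[
\tau=\frac{\mu b}{m+b}\,,\qquad \frac1{\ell^2}=2mb+\tau^2\,,\qquad
\lambda m^2=\frac{\sigma-1}{\ell^2}+2mb-b^2\,.
\]
The form which appears in (\ref{unit}) is
\begin{align*}
g(c*x,x)={}&(m^2+mb+\mu\tau)\,x_\omega^2+2m\tau\,x_\omega(x_f+mx_e)\\
&+(\sigma-1)m^2x_\varpi^2+m^2(x_f^2+2b\,x_ex_f+\lambda m^2x_e^2)\,.
\end{align*}

For $\mu=0$ we have $\tau=0$ and $\lambda m^2-b^2=2b(\sigma m-b)$. The
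trace of $L_c^2$ gives
$m_i^2-\ell^{-2}=(m-b)(\sigma m+b)/(\sigma-1)$. So (\ref{unit}) holds
when
\begin{equation}
\sigma>1\,,\qquad 2m^2\ell^2>1\,. \label{window}
\end{equation}
This is the whole window of linear unitarity found in \cite{aoki}.

For arbitrary $\mu$ and $\sigma>1$, let $b\to0^+$. Then $\tau=O(b)$ and
$\lambda m^2=2\sigma mb+O(b^2)$, so the form is positive. The masses tend
to the roots of $z^2+\mu z-m^2\sigma/(\sigma-1)$, which are non-zero,
while $\ell\to\infty$. Hence (\ref{unit}) holds for all large $\ell$.

In both cases Theorem 2 applies to (\ref{action}). Since $k$ and
$\hat e-e$ are linear in $K-\tau e$ and $f-be$, it is enough that
$\Sigma$ be spacelike for $e$ and that these two fields be pointwise
small.

\section{Circularly symmetric data}

\subsection*{Data which satisfy the hypotheses}

In a polar frame, put $J_\pm=\frac12(J_0\pm J_2)$ and
\[
a=w(\rho)J_1\,d\rho+\big(z_+(\rho)J_++z_-(\rho)J_-\big)\,d\varphi\,,
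\qquad w,z_\pm\in V\,.
\]
All the products $a^s\cdot a^t$ vanish, so the secondary constraints
hold. Since $[J_1,J_\pm]=\pm J_\pm$, the other constraints reduce to
\[
z_\pm'\pm w*z_\pm=0\,,
\]
with $w$ arbitrary. The vacuum is $w=c$, $z_\pm=-e^{\mp\rho L_c}\one$.

Take $w=c+\delta w$, with $\delta w$ smooth and supported in a fixed
annulus, and start from the vacuum at the centre. Beyond the annulus we
require that the $V'$-components of $z_\pm$ vanish, and that the two
growing components along $p_\pm$ keep their vacuum values. These
finitely many conditions give (\ref{decay}) with $q=2$.

To first order, and beyond the annulus,
\[
\delta z_\pm=\pm e^{\mp\rho L_c}\int e^{\pm\rho'L_c}
\Big(\cosh\frac{\rho'}\ell\mp\ell L_c\sinh\frac{\rho'}\ell\Big)
\,\delta w(\rho')\,d\rho'\,.
\]
Along $p_\pm$ the weight multiplying $\delta w$ equals 1. For a mass
$m_i$ the two weights are analytic and equal to 1 at the origin. Their
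derivatives are
$(\ell^{-1}-\ell m_i^2)\,e^{\pm m_i\rho'}\sinh(\rho'/\ell)$, so they are
linearly independent. The linearized conditions are therefore
surjective. By the implicit function theorem, every $\delta w$ in their
infinite-dimensional kernel is tangent to a curve of exact data. Near
the vacuum these data satisfy the hypotheses of Theorem 2.

The same argument covers the fixed background. One replaces the second
entry of (\ref{prod}) by $x_\varpi^2$, sets $c=v_e$ and $\ell=\infty$,
and takes $\delta w$ in the span of $v_K$ and $v_f$. This leaves $e$ and
$\varpi$ unchanged, and the weights become
$e^{\pm m_i\rho'}(1\mp m_i\rho')$. We obtain an infinite-dimensional
family of compactly supported data for Theorem 1.

\subsection*{Data of negative energy}

Take the fixed background with $\mu=0$, in units where $m=1$, and let
\[
K=-A(\rho)J_0\,d\varphi\,,\qquad
f=h(\rho)J_1\,d\rho+y(\rho)J_2\,d\varphi\,.
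\]
The constraints are $A'=y+\rho h$ and $y'=A+(1+A)h$. Choose $A\geq0$
with compact support in $(0,\infty)$, and put
$I(\rho)=\int_0^\rho A(\rho')\,d\rho'/\rho'$. The solution which vanishes
near the origin obeys
\[
(\rho\,e^Iy)'=e^I\big(\rho A+(1+A)A'\big)\,.
\]
After an integration by parts, it has compact support if and only if
\begin{equation}
\int e^IA\Big(\rho-\frac{A+A^2/2}{\rho}\Big)d\rho=0\,. \label{moment}
\end{equation}
Its energy is
\[
E=-4\pi\kappa^2\int hy\,d\rho
=4\pi\kappa^2\int\Big(\frac{Ay}{1+A}-\frac{y^2A'}{2(1+A)^2}\Big)d\rho\,.
\]

Now set $\rho=\epsilon x$ and $A=\epsilon^2xY(x)$. Then
$y=\epsilon Y+O(\epsilon^3)$ on the support of $A$. Condition
(\ref{moment}) and the energy become
\begin{gather*}
\int(x^2Y-xY^2)\,dx+O(\epsilon^2)=0\,,\\
E=4\pi\kappa^2\epsilon^4\Big[\int\Big(xY^2-\frac{Y^3}3\Big)dx
+O(\epsilon^2)\Big].
\end{gather*}
A sufficiently tall bump $Y\geq0$ makes both integrals negative. Add a
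bump of fixed width centred at a large $x=X$. A height of order $X^{-2}$
makes the first integral vanish, and it changes the second by only
$O(X^{-3})$.

Under $Y\to tY$ the first integral then changes sign at $t=1$. So for
small $\epsilon$ there is a $t$ near 1 for which (\ref{moment}) holds
exactly. This gives compactly supported data with $E<0$. Disjoint
translates of them also solve the constraints, and their energies add.
Hence \emph{the energy is unbounded from below on the full constraint
set}, and the pointwise hypothesis of Theorem 1 cannot simply be
dropped. These examples have $y/\rho>3$ somewhere, so they cross the
locus where $u$ is not invertible.

\section{Concluding remarks}

The massive YM-extended theory has a non-compact gauge group and an
indefinite energy density. We have shown that its total energy is
nevertheless positive on a pointwise neighbourhood of the vacuum, to all
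orders in the fields. On the Minkowskian background this holds for every
value of the Chern-Simons coupling, with the explicit bound
(\ref{bound}). With a dynamical metric it holds throughout the unitary
window (\ref{window}), and also in the presence of the Chern-Simons term
when the AdS radius is large. More generally, for Chern-Simons-like
theories with the secondary constraints (\ref{cons}), linear bulk and
boundary unitarity implies nonlinear positivity near the vacuum.

The theorems concern classical initial data on a plane. We have not
shown that the pointwise bounds are preserved by the evolution, and we
have not treated horizons or a dynamical metric with vanishing
cosmological constant. The examples of section 6 leave open whether the
energy is positive on the whole component of the regular branch which
contains the vacuum.

\end{document}
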